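\documentclass[12pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{remark}{Remark}
\newcommand{\R}{\mathbb R}
\renewcommand{\P}{\mathbb P}
\newcommand{\Q}{\mathbb Q}
\newcommand{\HH}{\mathcal H}
\newcommand{\ind}{\mathbf 1}

\begin{document}

\title[The mixing measure of the VRJP]{Vertex-reinforced jump process,
star--mesh transformation and a short proof of the Sabot--Tarr\`es formula}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{primary 60K37, 60K35, secondary 60J27}

\begin{abstract}
The vertex-reinforced jump process (VRJP) is a continuous-time walk
attracted by the sites where it has spent most time. Sabot and Tarr\`es
proved that, on any finite graph, its centred occupation times converge
in a suitable time scale, that their limit is distributed as a marginal
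of the supersymmetric hyperbolic sigma model, and that given this limit
the VRJP is a time-changed Markov jump process. We give a short and
self-contained proof of all three statements. We compute the mass of the
limiting measure by removing one vertex at a time, with a change of
variable in one dimension. The theorem then follows from an identity
between path densities and the ergodic theorem for finite Markov chains.
\end{abstract}

\maketitle

\section{Introduction}

Let $G=(V,E)$ be a finite connected undirected graph with no loops, and
let $N=|V|$. Each edge $\{i,j\}$ carries a weight $W_{i,j}=W_{j,i}>0$, and
we put $W_{i,j}=0$ for all other pairs. Fix $i_0\in V$.

The Vertex-Reinforced Jump Process (VRJP) is the process $(Y_s)_{s\ge0}$
with $Y_0=i_0$ which, given its past, moves at time $s$ from its position
$i$ to $j$ at rate $W_{i,j}L_j(s)$, with
\[
L_j(s)=1+\int_0^s\ind_{\{Y_r=j\}}\,dr .
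\]

This model is due to Werner, and its study began with Davis and Volkov
\cite{dv}. Sabot and Tarr\`es \cite{st} showed that it is a mixture of
time-changed Markov jump processes and found the mixing measure. They also
related it to the Edge-Reinforced Random Walk (ERRW) of Coppersmith and
Diaconis \cite{cd}. The measure turned out to be a marginal of the
supersymmetric hyperbolic sigma model, so that the estimates of
\cite{ds,dsz} became recurrence and transience results for reinforced
walks.

The proof in \cite{st} obtains the convergence of the occupation times from
a Poisson equation and a martingale, their limit law from a Feynman--Kac
equation and a Gaussian approximation, and the mixture from a computation
of conditional laws. Bauerschmidt, Helmuth and Swan \cite[Section 6]{bhs}
later recovered the limit law from a supersymmetric isomorphism theorem.

The shortest route we know of in the literature is to show first that the
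candidate measure has mass one, and then to compare densities of paths.
The comparison is easy, see \cite[Theorem 3]{st2},
\cite[Sections 4 and 6.2]{stz} and the Bayesian approach in \cite{t}. The
difficulty lies in the mass. It was computed by supersymmetric
localization in \cite{dsz}, and by classical means by Sabot, Tarr\`es and
Zeng \cite{stz} and by Letac and Weso\l owski \cite{lw}. The last two works
evaluate a different integral, over the cone of potentials for which a
Schr\"odinger operator is positive definite. This is done by a Cholesky
decomposition in \cite{stz}, and in \cite{lw} by induction within a larger
family of integrals. To return to the mixing measure they then use the
positivity of the Green function, construct a diffeomorphism onto the cone,
and compute its Jacobian.

Our observation is that one can do without the cone, the auxiliary
integral, the Green function and the diffeomorphism. After the right
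substitution for a single coordinate, the mixing density is the product of
a one-dimensional probability density and of the mixing density of a graph
with one vertex less, see \eqref{factor}. The weights of the smaller graph
are familiar: they are the Schur complements that occur in \cite{stz}, in
the conditioning property of \cite[Lemma 5]{sz}, and in the restriction
theorems of Disertori, Merkl and Rolles \cite{dmr}. We have not seen them
used for a direct induction on the mixing density.

Section \ref{s:time} recalls the time changes and the density of a path.
In Section \ref{s:main} we state the result, which is Proposition 1 and
Theorem 2 of \cite{st}, and we prove it in Section \ref{s:proof}. Apart
from Section \ref{s:time}, the proof relies only on the matrix-tree theorem
and the ergodic theorem for finite Markov chains. Section \ref{s:errw} is
a complement on the ERRW. We do not revisit the estimates that lead to
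recurrence and transience.

\section{Time changes and path densities}\label{s:time}

If a clock running at speed $c>0$ is taken as the new time of a jump
process, then the jump rates are divided by $c$. Following \cite{st}, we
apply this to
\[
A(s)=\sum_{i\in V}\log L_i(s),\qquad X_t=Y_{A^{-1}(t)},\qquad
T_i(t)=\int_0^t\ind_{\{X_r=i\}}\,dr .
\]
While $Y$ is at $i$, the clock $A$ runs at speed $1/L_i$. Hence
$T_i(A(s))=\log L_i(s)$, and $X$ jumps from $i$ to $j$ at rate
\begin{equation}\label{rate}
q_{i,j}=W_{i,j}e^{T_i+T_j},\qquad T=T(t).
\end{equation}
Let $\P$ be the law of $X$. We also need the clock and the process
\begin{equation}\label{C}
C(t)=\sum_{i\in V}\bigl(e^{2T_i(t)}-1\bigr),\qquad Z_t=X_{C^{-1}(t)} .
\end{equation}
Equivalently, $Z$ is $Y$ run with the clock $\sum_i(L_i^2-1)$. Both $A$ and
$C$ are increasing bijections of $\R_+$, because the largest local time
is at least a fraction $1/N$ of the total.

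Let $\gamma$ be a path on $[0,t]$ which visits the successive neighbours
$i_0,\dots,i_n$ and jumps at times $0<t_1<\dots<t_n<t$. Consider a process
started at $i_0$, and let $q_{i,j}(s)$ be its rates at time $s$ when it has
followed $\gamma$ until then. Multiplying the laws of the successive
holding times and jumps, we find that its law on $[0,t]$ has the density
\begin{equation}\label{path}
p(\gamma)=\prod_{m=1}^nq_{i_{m-1},i_m}(t_m)\,
\exp\Bigl(-\int_0^t\sum_{j}q_{\gamma_s,j}(s)\,ds\Bigr)
\end{equation}
with respect to the counting measure on $(n,i_1,\dots,i_n)$ times
$dt_1\cdots dt_n$. Until Section \ref{s:errw} all rates are bounded on
bounded time intervals, so there is no explosion.

\section{The limiting environment of the VRJP}\label{s:main}

For $u\in\R^V$, set
\[
H(W,u)=2\sum_{\{i,j\}\in E}W_{i,j}\sinh^2\Bigl(\frac{u_i-u_j}2\Bigr)
=\frac12\sum_{i,j\in V}W_{i,j}\bigl(e^{u_j-u_i}-1\bigr).
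\]
Let $\Delta(W,u)$ be the Laplacian of the conductances
$W_{i,j}e^{u_i+u_j}$, that is, the matrix with off-diagonal entries
$-W_{i,j}e^{u_i+u_j}$ and zero row sums. Let $D(W,u)$ be its determinant
after deletion of the row and the column of one vertex. By the matrix-tree
theorem the choice of this vertex does not matter, and
\[
D(W,u)=\sum_{S}\prod_{\{i,j\}\in S}W_{i,j}e^{u_i+u_j}>0,
\]
where $S$ runs over the spanning trees of $G$.

\begin{proposition}[Sabot and Tarr\`es \cite{st}]\label{conv}
Almost surely, $T_i(t)-t/N$ has a finite limit $U_i$ as $t\to\infty$, for
every $i\in V$.
\end{proposition}

\begin{theorem}[Sabot and Tarr\`es \cite{st}]\label{main}
\leavevmode

\noindent i) The law of $U$ on $\HH_0=\{u\in\R^V:\sum_iu_i=0\}$ is
\begin{equation}\label{density}
(2\pi)^{-(N-1)/2}\,e^{u_{i_0}}\,e^{-H(W,u)}\sqrt{D(W,u)}\;du .
\end{equation}

\noindent ii) Given $U$, the process $Z$ is the Markov jump process started
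at $i_0$ whose rate from $i$ to $j$ is $\frac12W_{i,j}e^{U_j-U_i}$.
Consequently the jump chain of $Y$ is a mixture of reversible Markov
chains, with conductances $W_{i,j}e^{U_i+U_j}$.
\end{theorem}

\noindent N.B.: We identify $\HH_0$ with $\R^V$ modulo constants, and
normalize its Lebesgue measure as $du=\prod_{i\ne j}d(u_i-u_j)$, which does
not depend on $j\in V$. This is the convention of \cite[Theorem 2]{stz}, and
the one used in the computations of \cite[Sections 5 and 6]{st}. The note
after Theorem 2 in the arXiv version of \cite{st} has $\prod_{i\ne j}du_i$
instead. On $\HH_0$ this equals $du/N$, so with that reference measure the
density must be multiplied by $N$.

\section{Proofs of Proposition \ref{conv} and Theorem \ref{main}}
\label{s:proof}

For $i\in V$ and $u\in\R^V$, let
\[
\rho_i(W,u)=(2\pi)^{-(N-1)/2}
\exp\Bigl(-\sum_{j\ne i}u_j-H(W,u)\Bigr)\sqrt{D(W,u)} .
\]
On $\HH_0$, the function $\rho_{i_0}(W,\cdot)$ is the density in
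\eqref{density}. Adding a constant $c$ to $u$ multiplies $D$ by
$e^{2(N-1)c}$, hence leaves $\rho_i$ unchanged. So the integral
$\int\rho_i(W,u)\,du$ may be computed on $\{u_i=0\}$, and it is unchanged
if $u$ is translated by any vector of $\R^V$.

\subsection{Removing a vertex}

\begin{lemma}\label{mass}
For every finite connected weighted graph and every vertex $i_0$,
\[
\int\rho_{i_0}(W,u)\,du=1 .
\]
\end{lemma}

\begin{proof}
We use induction on $N$. If $N=1$, then $H=0$, $D=1$ and $\HH_0$ is a point.
Let $N\ge2$, fix $u_{i_0}=0$ and choose $k\ne i_0$. Denote by $u'$ the
restriction of $u$ to $V'=V\setminus\{k\}$, and put
\[
w=\sum_jW_{k,j},\qquad b=\sum_jW_{k,j}e^{u_j-u_k},\qquad
\bar b=\sum_jW_{k,j}e^{u_k-u_j}.
\]
We replace the star of edges at $k$ by a mesh on its neighbours, by setting
\[
W'_{i,j}=W_{i,j}+\frac{W_{i,k}W_{k,j}}b\qquad(i\ne j\text{ in }V').
\]
These weights define a connected graph on $V'$, and they depend on $u$ only
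through $b$.

The matrix $\Delta=\Delta(W,u)$ has $\Delta_{k,k}=be^{2u_k}$. The Schur
complement $(\Delta_{i,j}-\Delta_{i,k}\Delta_{k,j}/\Delta_{k,k})_{i,j\in V'}$
has off-diagonal entries $-W'_{i,j}e^{u_i+u_j}$, and its row sums vanish
since those of $\Delta$ do. It is therefore $\Delta(W',u')$. Deleting the
row and the column $i_0$ and taking determinants, we get
\begin{equation}\label{det}
D(W,u)=be^{2u_k}D(W',u').
\end{equation}

The star contributes $(b+\bar b)/2-w$ to $H(W,u)$, while the mesh
contributes
\[
\frac1{2b}\sum_{i,j\in V'}W_{i,k}W_{k,j}\bigl(e^{u_j-u_i}-1\bigr)
=\frac{b\bar b-w^2}{2b}
\]
to $H(W',u')$; the terms $i=j$ are zero. In the difference $\bar b$ cancels:
\begin{equation}\label{energy}
H(W,u)=H(W',u')+\frac{(b-w)^2}{2b}.
\end{equation}

For fixed $u'$, the variable $b$ is a positive multiple of $e^{-u_k}$. It
thus ranges over $(0,\infty)$, with $|du_k|=db/b$. By \eqref{det} and
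\eqref{energy},
\begin{equation}\label{factor}
\rho_{i_0}(W,u)\,du
=\frac{e^{-(b-w)^2/(2b)}}{\sqrt{2\pi b}}\,db\;\,\rho_{i_0}(W',u')\,du' .
\end{equation}
By Tonelli's theorem we may integrate first in $u'$, with $b$ and hence
$W'$ fixed. This gives $1$, by the induction hypothesis.

What remains is the classical integral of the reciprocal inverse Gaussian
density. Let $x=\sqrt b-w/\sqrt b$, which increases from $-\infty$ to
$\infty$ and satisfies $x^2=(b-w)^2/b$. The involution $b\mapsto w^2/b$
preserves $x^2$ and exchanges the measures $b^{-1/2}db$ and $wb^{-3/2}db$,
whose average is $dx$. Hence
\[
\int_0^\infty\frac{e^{-(b-w)^2/(2b)}}{\sqrt{2\pi b}}\,db
=\int_\R\frac{e^{-x^2/2}}{\sqrt{2\pi}}\,dx=1 . \qedhere
\]
\end{proof}

\subsection{An identity along paths}

For $u\in\HH_0$, let $\Q^u$ be the law of the process started at $i_0$ which
jumps from $i$ to $j$ at rate
\begin{equation}\label{rateu}
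q^u_{i,j}=W_{i,j}e^{2T_i+u_j-u_i},
\end{equation}
where $T$ is its current vector of local times. Let $p$ and $p^u$ be the
densities \eqref{path} of $\P$ and $\Q^u$, and write
$W^T_{i,j}=W_{i,j}e^{T_i+T_j}$. The next lemma is a form of the Bayes formula
of \cite[Section 4.3]{st}, written in the time scale of $X$.

\begin{lemma}\label{bayes}
For every path $\gamma$ on $[0,t]$, with local times $T(\cdot)$,
\[
\rho_{i_0}(W,u)\,p^u(\gamma)
=\rho_{\gamma_t}\bigl(W^{T(t)},u-T(t)\bigr)\,p(\gamma).
\]
\end{lemma}

\begin{proof}
Let $R(s)=\rho_{\gamma_s}(W^{T(s)},u-T(s))$. The pairs $(W^T,u-T)$ and
$(W,u)$ define the same conductances, so the factor $\sqrt D$ in $R(s)$ is
constant. Writing out $H(W^T,u-T)$, we obtain, with $T=T(s)$,
\[
\log R(s)=\mathrm{const}+\sum_{j\ne\gamma_s}(T_j-u_j)
-\frac12\sum_{i,j\in V}\bigl(q^u_{i,j}-q_{i,j}\bigr).
\]
While $\gamma$ stays at $i$, only $T_i$ moves. The first sum is then
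constant, and \eqref{rate} and \eqref{rateu} give
\[
(\log R)'=-\sum_j\bigl(q^u_{i,j}-q_{i,j}\bigr).
\]
When $\gamma$ jumps from $i$ to $j$, only the first sum changes, and $R$ is
multiplied by
\[
e^{T_i-u_i-T_j+u_j}=q^u_{i,j}/q_{i,j}.
\]
Comparing with \eqref{path}, we see that $R(t)/R(0)=p^u(\gamma)/p(\gamma)$.
\end{proof}

\subsection{End of the proof}

Integrate the identity of Lemma \ref{bayes} in $u$. By translation
invariance and Lemma \ref{mass}, applied to the weights $W^{T(t)}$ and the
vertex $\gamma_t$, the right-hand side gives $p(\gamma)$. As $t$ and
$\gamma$ are arbitrary,
\begin{equation}\label{mix}
\P=\int_{\HH_0}\Q^u\,\rho_{i_0}(W,u)\,du .
\end{equation}

Fix $u\in\HH_0$, and define $C$ and $Z$ under $\Q^u$ by \eqref{C}. At site
$i$ the clock $C$ runs at speed $2e^{2T_i}$. It follows from \eqref{rateu}
that $Z$ is the Markov jump process with rates $\frac12W_{i,j}e^{u_j-u_i}$,
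and the time it spends at $i$ before $C(t)$ is $e^{2T_i(t)}-1$. This process
is irreducible, and reversible with respect to $(e^{2u_i})_{i\in V}$. By the
ergodic theorem \cite[Theorem 3.8.1]{n}, its occupation frequencies converge
to its invariant law, that is,
\[
\frac{e^{2T_i(t)}-1}{C(t)}\longrightarrow
\frac{e^{2u_i}}{\sum_je^{2u_j}}\qquad\Q^u\text{-a.s.}
\]
Since $C(t)\to\infty$, this implies $T_i(t)-T_j(t)\to u_i-u_j$ for all $i,j$.
Averaging over $j$ yields $T_i(t)-t/N\to u_i$.

So $U$ exists and is equal to $u$, $\Q^u$-almost surely. Proposition
\ref{conv} now follows from \eqref{mix}. Moreover, for every Borel set
$B\subset\HH_0$ and every measurable set of paths $F$,
\[
\P(U\in B,\,Z\in F)=\int_B\Q^u(Z\in F)\,\rho_{i_0}(W,u)\,du ,
\]
which proves i) and ii). Finally, $Y$ and $Z$ have the same jump chain, and
given $U$ it moves from $i$ to $j$ with probability proportional to
$W_{i,j}e^{U_i+U_j}$. \qed

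\section{Back to the ERRW}\label{s:errw}

For completeness, we check that \eqref{path} also gives the link with the
ERRW, which is obtained in \cite{st} from a theorem of Kendall on Yule
processes. In this section $G$ is only assumed locally finite, and
processes are considered up to their explosion time, if any.

Fix $a_e>0$, $e\in E$. The continuous-time ERRW, which goes back to Rubin's
construction in \cite{d}, crosses each edge $e$ adjacent to its position at
rate $a_e+n_e$, where $n_e$ counts the earlier crossings of $e$. Its jump
chain is the ERRW with initial weights $(a_e)$.

\begin{proposition}[{\cite[Theorem 1]{st}}]
Let the weights $W_e$ be independent, with laws $\mathrm{Gamma}(a_e,1)$.
Averaged over $W$, the law of $X$ is that of the continuous-time ERRW.
\end{proposition}

\begin{proof}
With $t=t_n$, formula \eqref{path} is the density of the first $n$ jumps.
For $e=\{i,j\}$ let $T_e=T_i+T_j$, and let $n_e$ be the number of crossings
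of $e$ by $\gamma$. Put $\Pi=\prod_m\exp T_{\{i_{m-1},i_m\}}(t_m)$. The
densities of $X$ and of the continuous-time ERRW are respectively
\[
\Pi\prod_eW_e^{n_e}\,e^{-W_e(e^{T_e(t)}-1)}
\qquad\text{and}\qquad
\Pi\prod_e\frac{\Gamma(a_e+n_e)}{\Gamma(a_e)}\,e^{-(a_e+n_e)T_e(t)} .
\]
For the second one, note that a crossing of $e$ at time $t_m$ adds
$T_e(t)-T_e(t_m)$ to the integral in \eqref{path}. Only finitely many
factors differ from $1$. Integrating the first expression against the
measures $W_e^{a_e-1}e^{-W_e}dW_e/\Gamma(a_e)$ gives the second.
\end{proof}

By Theorem \ref{main}, the ERRW on a finite graph is therefore a mixture of
reversible Markov chains with conductances $W_{i,j}e^{U_i+U_j}$, where the
$W_e$ are independent gamma variables and $U$ has the law \eqref{density}
given $W$.

\end{document}
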